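\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Cay}{\mathcal{C}}
\newcommand{\Liv}{\mathcal{L}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[The $\Sigma^1$-invariant of even Artin groups]{An elementary proof of Kochloukova's theorem on the $\Sigma^1$-invariant of even Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kochloukova determined $\Sigma^1(G)$ for the even Artin groups $G$ whose edges of label bigger than 2 form no cycle of even length. We give a short proof of this theorem from the Cayley graph definition of $\Sigma^1$, using one action of $G$ by affine maps. We also show that the condition on cycles cannot be omitted, so the $\Sigma^1$-Conjecture for Artin groups is false in general.
\end{abstract}

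\maketitle

\section{Introduction}

Let $G$ be a finitely generated group. Its character sphere $S(G)$ consists of the rays $[\chi]=\mathbb{R}_{>0}\chi$ of non-zero homomorphisms $\chi:G\to\mathbb{R}$. The invariant $\Sigma^1(G)$ is the set of those $[\chi]$ for which the elements $g$ with $\chi(g)\geq 0$ span a connected subgraph of the Cayley graph. It originates in work of Bieri and Strebel on metabelian groups \cite{BS}. Bieri, Neumann and Strebel \cite{BNS} defined it in general and proved that it decides which subgroups above $G'$ are finitely generated. Higher analogues are due to Bieri and Renz \cite{BR}.

Let $\Gamma$ be a finite simplicial graph with vertex set $X$, in which every edge carries a positive even label. The \textbf{even Artin group} of $\Gamma$ is
$$G_\Gamma=\langle X \mid (xy)^m=(yx)^m \text{ for each edge }\{x,y\}\text{ of label }2m\rangle .$$
General Artin groups allow odd labels too. Given a non-zero character $\chi$, call an edge $\{x,y\}$ \textbf{dead} if its label is even and bigger than 2 and $\chi(xy)=0$. The \textbf{living subgraph} $\Liv(\chi)$ consists of the vertices where $\chi$ is non-zero, together with the edges between them that are not dead. It is \textbf{dominant} if every other vertex of $\Gamma$ has a neighbour in it. The following conjecture comes from work of Almeida and Kochloukova \cite{AK}, \cite{A}.

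\medskip
{\bf The $\Sigma^1$-Conjecture for Artin groups.}
{\it For every Artin group $G$, a point $[\chi]\in S(G)$ lies in $\Sigma^1(G)$ exactly when $\Liv(\chi)$ is connected and dominant.}
\medskip

Among the known cases are right-angled Artin groups \cite{MV} and connected graphs of circuit rank at most two \cite{MMV}, \cite{AK}, \cite{A}. Escart\'in-Ferrer and Mart\'inez-P\'erez \cite{EM} settled the case where, for some prime $p$, all even labels bigger than 2 are multiples of $2p$. Our purpose is to give a simple proof of the main theorem of Kochloukova's paper \cite{K}.

\medskip
{\bf Theorem A} (Kochloukova).
{\it Let $G=G_\Gamma$ be an even Artin group. Assume that every cycle of $\Gamma$ whose labels are all bigger than 2 has odd length. Then
$$\Sigma^1(G)=\{[\chi]\in S(G)\mid \Liv(\chi)\text{ is connected and dominant}\}.$$}

Here a cycle has no repeated vertices. In \cite{K} the assumption is made for closed reduced paths, and these include the cycles.

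The proof in \cite{K} first reduces to discrete characters and to an auxiliary Artin group $G_0$. It computes $G_0'/G_0''$ with Fox derivatives and a Koszul complex, and shows by localisation that this module is not finitely generated over the kernel of the character. It concludes by the symmetry of $\Sigma^1$ and the theorem relating $\Sigma^1$ to finite generation. Escart\'in-Ferrer \cite{E} extended Theorem A to balanced Artin groups. That proof also goes through discrete characters and the homology of their kernels, and it uses representations of finite abelian groups.

Our proof needs none of these steps. We let the vertices on the two sides of a cut of $\Gamma$ act on a ring of sums $\sum c_rt^r$ as homotheties with centres $0$ and $1$. The terms of negative exponent in $g\cdot 0$ do not change as $g$ moves along a path on which $\chi\geq0$, and they distinguish $1$ from an explicit word of length three. This treats all real characters at once, and it gives connectedness and dominance by the same argument. No result about $\Sigma^1$ is quoted in the proof.

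Two of the ingredients are borrowed. The choice of roots of unity along a forest, and the resulting substitution of monomials for the generators, come from the proof of \cite[Lemma 4.1]{K}. The principle that affine actions over a valued field produce points outside $\Sigma^1$ is found in Delzant \cite{D}; see also Brown \cite{Br} and Papadima and Suciu \cite{PS}. The simplification consists in writing the action down and reading the conclusion directly from the Cayley graph.

Since affine groups of commutative rings are metabelian, we also recover \cite[Corollary C]{K}.

\medskip
{\bf Corollary B} (Kochloukova).
{\it For $G$ as in Theorem A, the natural identification of $S(G)$ with $S(G/G'')$ takes $\Sigma^1(G)$ onto $\Sigma^1(G/G'')$.}
\medskip

In Section \ref{examples} we settle an example left open in \cite[Section 7]{K}. It shows that Theorem A fails without the condition on cycles, and so it disproves the conjecture. We know of no earlier counterexample.

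\medskip
{\bf Proposition C.}
{\it There are an even Artin group $G$ on four generators and a character $\chi:G\to\mathbb{Z}$ such that $\Liv(\chi)$ is disconnected and $[\chi]\in\Sigma^1(G)$.}

\section{Preliminary results}

This section proves the known inclusion $\supseteq$ of Theorem A, which is quoted in \cite{K} and \cite{E}. We include it only to be self-contained. The argument with commuting elements is standard; compare \cite{MV} and \cite{KMM}.

\subsection{On the $\Sigma^1$-invariant}

Let $G$ be a group with a finite generating set $X$. The Cayley graph $\Cay$ has vertex set $G$ and an edge between $g$ and $gx$ for all $g\in G$ and $x\in X$. For a non-zero character $\chi$, let $\Cay_\chi$ be the subgraph spanned by $\{g\mid\chi(g)\geq0\}$. Then $[\chi]\in\Sigma^1(G)$ means that $\Cay_\chi$ is connected. As usual, any finite generating set may be used in this definition.

\begin{lemma}\label{rays}
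Let $g,c\in G$ with $\chi(c)>0$. For all large $n$ the elements $gc^n$ lie in a single component $E(g,c)$ of $\Cay_\chi$. If $k\in G$ commutes with $c$, then

a) $E(gk,c)=E(g,c)$;

b) $E(g,k)=E(g,c)$, provided that $\chi(k)>0$.
\end{lemma}

\begin{proof}
For any fixed $u\in G$, a word representing $u$ gives a path from $h$ to $hu$, and this path lies in $\Cay_\chi$ once $\chi(h)$ is large enough. So for large $n$ we can join $gc^n$ in $\Cay_\chi$ to $gc^{n+1}$ and to $gc^nk=gkc^n$. This proves the first claim and a). In b), for large $n$ each of $gc^n$ and $gk^n$ is joined to $gc^nk^n$ by $n$ such paths.
\end{proof}

\subsection{The $\Sigma^1$-invariant of Artin groups}

\begin{theorem}[\cite{Me}, \cite{MMV}]\label{sufficient}
Let $G=G_\Gamma$ be an even Artin group and $[\chi]\in S(G)$. If $\Liv(\chi)$ is connected and dominant, then $[\chi]\in\Sigma^1(G)$.
\end{theorem}

\begin{proof}
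For a vertex $x$ of $\Liv(\chi)$, choose $x^+\in\{x,x^{-1}\}$ with $\chi(x^+)>0$. Let $\{x,y\}$ be an edge of $\Gamma$ of label $2m$ that is not dead. Some $c$ with $\chi(c)>0$ commutes with both $x$ and $y$: take $c=x^+$ if $m=1$, and $c=(xy)^{\pm m}$ otherwise. By Lemma \ref{rays}, for all $g\in G$,
\begin{equation}\label{move}
E(g,x^+)=E(g,c)=E(gy,c)=E(gy,x^+).
\end{equation}
If $\chi(y)\neq0$, then also $E(g,c)=E(g,y^+)$. As $\Liv(\chi)$ is connected, $E(g):=E(g,x^+)$ does not depend on $x$.

We have $E(gy)=E(g)$ for every $y\in X$. This follows from Lemma \ref{rays} a) with $c=y^+$ if $\chi(y)\neq0$, and from dominance and (\ref{move}) if $\chi(y)=0$. Thus $E(g)$ does not depend on $g$ either. Every vertex $g$ of $\Cay_\chi$ lies in $E(g)$, because the path $g,gx^+,g(x^+)^2,\ldots$ stays in $\Cay_\chi$. Hence $\Cay_\chi$ is connected.
\end{proof}

\section{One lemma on affine maps}

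\begin{lemma}\label{affine}
Let $G=G_\Gamma$ be an even Artin group and $[\chi]\in S(G)$. Suppose that $V$ and $W$ are disjoint non-empty subsets of $X$ such that

a) $\chi$ is non-zero at each vertex of $V$, and zero at each vertex outside $V\cup W$;

b) the edges joining $V$ to $W$ are all dead, and they form a forest.

\noindent Then $[\chi]\notin\Sigma^1(G)$.
\end{lemma}

\begin{proof}
Fix $v_0\in V$ and $w_0\in W$. Choose $\theta:X\to\mathbb{C}^\times$ with $\theta(w_0)=-1$, with $\theta=1$ outside $V\cup W$, and with
$$\theta(v)\theta(w)=e^{2\pi i/m}\quad\text{for each edge $\{v,w\}$ of the forest, where $2m$ is its label.}$$
This is possible because on a tree we may prescribe $\theta$ at one vertex and then solve for the other values edge by edge.

Let $R$ be the commutative ring of finite sums $\sum c_rt^r$, where $c_r\in\mathbb{C}$, $r\in\mathbb{R}$ and $t^rt^s=t^{r+s}$. Since all labels are even, $\theta$ extends to a homomorphism $G\to\mathbb{C}^\times$, and $\mu(g)=\theta(g)t^{\chi(g)}$ defines a homomorphism $G\to R^\times$. Let each $x\in X$ act on $R$ by the bijection
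$$
x\cdot z=\begin{cases}\mu(x)z&\text{if }x\notin W,\\ 1+\mu(x)(z-1)&\text{if }x\in W.\end{cases}
$$

We check the relation $(xy)^m=(yx)^m$ of an edge $\{x,y\}$. Vertices outside $V\cup W$ act trivially, and homotheties with the same centre commute. This leaves the edges joining $V$ to $W$. Such an edge is dead, so $m\geq2$ and $\mu(xy)=\zeta$, where $\zeta=e^{2\pi i/m}$. Hence each of $xy$ and $yx$ acts by a map of the form $z\mapsto\zeta z+\beta$. The $m$-th power of this map is
\begin{equation}\label{rotation}
z\mapsto\zeta^mz+(1+\zeta+\dots+\zeta^{m-1})\beta=z .
\end{equation}
So $G$ acts on $R$, and $g\cdot z=\mu(g)z+g\cdot0$. In particular, for $g\in G$ and $x\in X$,
$$
(gx)\cdot0-g\cdot0=\mu(g)(x\cdot0)=\begin{cases}0&\text{if }x\notin W,\\ \mu(g)-\mu(gx)&\text{if }x\in W.\end{cases}
$$
If $\chi(g)\geq0$ and $\chi(gx)\geq0$, this difference contains no negative power of $t$. Therefore $g\cdot0$ contains no negative power of $t$ whenever $g$ lies in the component of the identity in $\Cay_\chi$.

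Now take $a=v_0^{\pm1}$ with $\chi(a)<0$, and $b=w_0^{\pm1}$ with $\chi(b)\geq0$. Then $aba^{-1}$ is a vertex of $\Cay_\chi$. As $a$ fixes $0$ and $b$ fixes $1$,
$$(aba^{-1})\cdot0=\mu(a)\bigl(1-\mu(b)\bigr)=\theta(a)\,t^{\chi(a)}\bigl(1+t^{\chi(b)}\bigr).$$
The negative power $t^{\chi(a)}$ occurs here with non-zero coefficient, so $\Cay_\chi$ is disconnected.
\end{proof}

\section{Proof of Theorem A}\label{proofA}

By Theorem \ref{sufficient}, it remains to show that $[\chi]\notin\Sigma^1(G)$ in the following two cases.

\medskip
I. Suppose that $\Liv(\chi)$ is not dominant. Let $V$ be its vertex set, and let $W=\{w\}$, where $w\notin V$ has no neighbour in $V$. No edge joins $V$ to $W$, so Lemma \ref{affine} applies.

\medskip
II. Suppose that $\Liv(\chi)$ is disconnected. Let $V$ be the vertex set of one component, and let $W$ consist of the other vertices of $\Liv(\chi)$. The edges joining $V$ to $W$ are dead, so their labels are bigger than 2. A cycle of such edges would alternate between $V$ and $W$ and so have even length, contrary to the hypothesis. Hence these edges form a forest, and Lemma \ref{affine} applies again. \qed

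\section{Proof of Corollary B}

Let $\overline{\chi}$ be the character of $G/G''$ induced by $\chi$, and form $\Cay_{\overline\chi}$ using the image of $X$. The graph $\Cay_\chi$ maps onto $\Cay_{\overline\chi}$, so $[\chi]\in\Sigma^1(G)$ implies $[\overline\chi]\in\Sigma^1(G/G'')$.

If $[\chi]\notin\Sigma^1(G)$, we are in one of the two cases of Section \ref{proofA}. The group of maps $z\mapsto\alpha z+\beta$ with $\alpha\in R^\times$ and $\beta\in R$ is metabelian, so the action in Lemma \ref{affine} factors through $G/G''$. The proof of that lemma then applies unchanged to $\Cay_{\overline\chi}$ and shows that it is disconnected. \qed

\section{Some examples}\label{examples}

1) The same action gives the even case of the theorem of \cite{EM} mentioned in the introduction. Instead of the condition on cycles, assume that all labels bigger than 2 are multiples of $2p$ for one prime $p$. Take $V$ and $W$ as in Section \ref{proofA}. In the proof of Lemma \ref{affine}, replace $\mathbb{C}$ by a field of characteristic $p$ containing an element $\lambda\neq0,1$. Put $\theta=\lambda^{-1}$ on $V$, $\theta=\lambda$ on $W$ and $\theta=1$ elsewhere. Then (\ref{rotation}) holds with $\zeta=1$, because $p$ divides $m$. The power $t^{\chi(a)}$ still occurs in $\mu(a)(1-\mu(b))$, because $\theta(b)\neq1$. So $[\chi]\notin\Sigma^1(G)$.

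\medskip
2) We prove Proposition C, using the first example of \cite[Section 7]{K}. Let $\Gamma$ be the complete graph on $v_1,v_2,w_1,w_2$. Give $\{v_1,v_2\}$ and $\{w_1,w_2\}$ the label 2, give $\{v_2,w_2\}$ the label 6, and give the other three edges the label 4. Let $G=G_\Gamma$, $\chi(v_i)=1$ and $\chi(w_j)=-1$. Then $\Liv(\chi)$ consists of two disjoint edges. Kochloukova showed that the induced character of $G/G''$ has finitely generated kernel. We show that $\Cay_\chi$ itself is connected.

Call $\chi(g)$ the height of $g$, and let $\Cay_k$ be the subgraph of $\Cay$ spanned by the vertices of height at least $k$. The neighbours of height 1 of an element $g\in\Ker(\chi)$ are $gv_1$, $gv_2$, $gw_1^{-1}$ and $gw_2^{-1}$. The first two are adjacent to $gv_1v_2$, so they lie in one component $A(g)$ of $\Cay_1$. The last two are adjacent to $gw_1^{-1}w_2^{-1}$, so they lie in one component $B(g)$ of $\Cay_1$. We claim that $A(g)=B(g)$.

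Let $x=v_iw_j\in\Ker(\chi)$, and let $2m$ be the label of $\{v_i,w_j\}$. For all $g\in\Ker(\chi)$,
\begin{equation}\label{AB}
B(gx)=A(g)\quad\text{and}\quad B(gx^m)=B(g).
\end{equation}
The first equality holds because $gxw_j^{-1}=gv_i$. For the second, start at $gw_j^{-1}$ and follow the word $(v_iw_j)^m$. This path stays at heights 1 and 2, and it ends at $gw_j^{-1}x^m=gx^mw_j^{-1}$.

If $m=2$, then (\ref{AB}) gives $B(gx)=A(g)$ and $A(gx)=B(gx^2)=B(g)$. Thus right multiplication by any of $v_1w_1$, $v_1w_2$, $v_2w_1$ interchanges $A$ and $B$, and so does right multiplication by their inverses. Since
$$v_2w_2=(v_2w_1)(v_1w_1)^{-1}(v_1w_2),$$
the element $(v_2w_2)^3$ is a product of nine such factors, so it too interchanges $A$ and $B$. Together with (\ref{AB}) for $m=3$, this proves the claim:
$$A(g)=B\bigl(g(v_2w_2)^3\bigr)=B(g).$$

By left translation, for every vertex of height $k$, any two of its neighbours of height $k+1$ can be joined in $\Cay_{k+1}$. Consider a path in $\Cay$ with both ends in $\Cay_0$ and with least height $k<0$. Every edge changes the height by $\pm1$, so each vertex of height $k$ on the path lies between two vertices of height $k+1$. It can therefore be bypassed in $\Cay_{k+1}$. Doing this at all such vertices raises the least height, and after finitely many rounds the path lies in $\Cay_0$. Hence $\Cay_\chi=\Cay_0$ is connected, and $[\chi]\in\Sigma^1(G)$. \qed

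\end{document}
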